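\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Gm}{{\mathbb{G}_m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\et}{{\acute{e}t}}
\newcommand{\comp}{\wedge}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\imap}{\underline{\mathrm{map}}}
\DeclareMathOperator{\res}{res}
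\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\title{Étale motivic rigidity via residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We give a short proof of Bachmann's rigidity theorem \cite[Theorem 3.1]{BH}, which identifies $\ell$-complete étale motivic spectra over any $\Z[1/\ell]$-scheme with sheaves on the small étale site (Theorem \ref{thm:main}).
The real étale and characteristic $p$ theorems of \cite{BH} are not treated here.

The argument is modelled on Cauchy's integral formula.
Modulo $\ell$, the value of a cohomology class at a section of a relative curve can be read off from a residue.
Locally on the base, this residue depends only on the component of the fiber through which the section passes (Proposition \ref{prop:sections}).
The theorem, including the invertibility of $\Gm$, follows quickly.
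We need only classical results on étale cohomology with torsion coefficients and the convergence of Postnikov towers in finite cohomological dimension.
No earlier rigidity theorem is used, and neither are the motivic six operations, the localization theorem or the pro-étale topology.

\subsection*{Notation and conventions}
Fix a prime $\ell$.
A \emph{small} (respectively \emph{big}) \emph{sheaf} on a scheme $S$ is an étale hypersheaf of spectra on étale (respectively smooth) $S$-schemes.
Small sheaves form the category $\Sp(S_\et^\comp)$.
The $\A^1$-invariant big sheaves form $\SH_\et^{\comp S^1}(S)$, and $L$ is the localization onto this category.
The category $\SH_\et^\comp(S) \subset \SH(S)$ consists of the $\Gm$-spectra $(E_0, E_1, \dots)$ whose terms are étale hypersheaves.
The $\ell$-complete objects of a stable $\infty$-category $\mathcal C$ form $\mathcal C_\ell^\comp$; equivalences between them are detected modulo $\ell$.

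For a big sheaf $E$ and a smooth $S$-scheme $X$, let $E_X$ be the restriction of $E$ to the small site of $X$.
We put $E^n(X) = \pi_{-n}E(X)$, and write $E^n(X,Y)$ for relative groups and $E^n_Z(X) = E^n(X, X \setminus Z)$ for groups with support.
Let $M = \one/\ell$ be the constant sheaf on the Moore spectrum, so that $M \otimes E = E/\ell$.
Recall that $E/\ell$ is killed by $\ell^2$.
Geometric points are spectra of algebraically closed fields, $H^*$ is étale cohomology, and $z$ is the coordinate on $\A^1 \subset \PP^1$.

\section{Sections of relative curves} \label{sec:curves}
Statements of the following kind go back to Suslin, Gabber and Gillet--Thomason \cite{Suslin,Gabber,GT}.
There are versions for presheaves with transfers \cite[\S4]{SV} and, over a field, for theories represented by $\PP^1$-spectra \cite{HY,AD}.
Here étale descent takes the place of transfers.

\begin{prop} \label{prop:sections}
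Let $B$ be an affine $\Z[1/\ell]$-scheme, $x: U \to \A^1_B$ an étale morphism with $U$ affine, and $a, b$ two sections of $U \to B$.
Let $y$ be a geometric point of $B$ such that $a(y)$ and $b(y)$ lie in the same connected component of $U_y$.
Then for all $E \in \SH_\et^{\comp S^1}(B)$ and $s \in E^0(U)$, the class $a^*s - b^*s$ becomes divisible by $\ell$ on an étale neighborhood of $y$.
\end{prop}

Put $\Lambda = \Z[1/\ell, \mu_{\ell^4}]$.
Choose $\omega \in \Lambda^\times$ such that $\zeta = \omega^{2\ell^2}$ is a primitive $\ell$-th root of unity, and use $\zeta$ to identify $\mu_\ell$ with $\Z/\ell$.
The standard facts that we need are listed next.
In them $R$ is a strictly henselian local $\Z[1/\ell]$-algebra, and $k$ is an algebraically closed extension of its residue field.

(0) If $E$ is an $\A^1$-invariant big sheaf on $B$, then elementary matrices act trivially on $E^*(\PP^1_B)$, since they are $\A^1$-homotopic to the identity.
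Hence so do translations and, when $B$ lies over $\Lambda$, the map $z \mapsto \omega^2 z$; indeed $\mathrm{diag}(\omega, \omega^{-1})$ is a product of elementary matrices.

(1) If $A$ is an abelian group killed by a power of $\ell$, then $H^*(-, A)$ is $\A^1$-invariant on $\Z[1/\ell]$-schemes \cite[XV.2.2]{SGA4}.
If $A$ is moreover finite, then $H^i(\G_{m,R}, A) = 0$ for $i \ge 2$.
The group $H^1(\G_{m,R}, \mu_\ell) \simeq \Z/\ell$ is generated by the Kummer class \cite[XVI.3]{SGA4}.

(2) For an $\ell$-power torsion abelian sheaf $A$ on $\PP^1_R$ we have $H^i(\PP^1_R, A) \simeq H^i(\PP^1_k, A)$, and these groups vanish for $i > 2$ \cite[XII.5, X.4]{SGA4}.

(3) If $j: C \to \PP^1_k$ is étale and $C$ is a connected affine curve, then the counit $j_!\mu_\ell \to \mu_\ell$ induces an isomorphism on $H^2(\PP^1_k, -)$.
This is because the trace identifies both groups with $\Z/\ell$ \cite[XVIII.1.1, 2.9]{SGA4}.
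All $k$-points of $\PP^1_k$ have the same class in $H^2(\PP^1_k, \mu_\ell)$.

(4) A scheme $X$ of finite type over $\Lambda$ has $\ell$-cohomological dimension at most $2\dim X + 1$ \cite[X.6.2]{SGA4}; note that $\sqrt{-1} \in \Lambda$ if $\ell = 2$.
So a small sheaf $F$ on $X$ with $\ell$-power torsion homotopy sheaves is the limit of its Postnikov tower \cite[Proposition 2.10]{CM}.

We use (4) in the following form.
Let $X \to B$ be a morphism of finite type $\Lambda$-schemes, and let $Y \subset X$ be closed, possibly empty.
Let $V$ run through the affine étale neighborhoods of a geometric point of $B$, with limit $\Spec R$.
If $F$ as in (4) is connective and $H^i(X_R, Y_R; \pi_n F) = 0$ for all $i > d$ and all $n$, then the natural map
\begin{equation} \label{eq:top}
\colim_V F^d(X_V, Y_V) \to H^d(X_R, Y_R; \pi_0 F)
\end{equation}
is an isomorphism.
Indeed, the spectral sequences $H^i(X_V, Y_V; \pi_n F) \Rightarrow F^{i-n}(X_V, Y_V)$ converge and vanish for $i$ beyond a bound independent of $V$, so we may pass to the colimit.
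There the only term of total degree $d$ is $(i,n) = (d,0)$, and no differential enters or leaves it.

\medskip
Our first task is to lift the Kummer class to $M$.
Over $\Lambda$, consider the map of pairs $q: (\Gm, \{1,\zeta\}) \to (\Gm, 1)$ given by $z \mapsto z^\ell$.
Let $\chi \in M^0(\{1,\zeta\})$ have value $0$ at $1$ and value $1$ at $\zeta$, and let $\delta\chi \in M^1(\Gm, \{1,\zeta\})$ be its coboundary.

\begin{lem} \label{lem:kummer}
There are an affine étale cover $B_0 \to \Spec \Lambda$ and a class $\kappa \in M^1(\G_{m,B_0}, 1)$ lifting the Kummer class, such that $\ell\kappa = 0$ and $q^*\kappa = \pm\delta\chi$.
\end{lem}
\begin{proof}
By (1), the isomorphism \eqref{eq:top} applies with $d = 1$ and $F = M$ to both pairs.
So it suffices to check the two relations with coefficients in $\pi_0 M = \Z/\ell$, where the first is clear.
The Kummer class is that of the torsor of $\ell$-th roots of $z$, trivialized at $1$ by the root $1$.
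Its pullback along $q$ has the global section $z$.
This section differs from the given trivialization by $1$ at the point $1$, and by $\zeta$ at the point $\zeta$.
That is the second relation.
\end{proof}

In the next three lemmas $B$ is an affine $B_0$-scheme, and $\Gm$, $\A^n$, $\PP^1$ are taken over $B$.
Let $t \in M^2_0(\A^1)$ be the coboundary of $\kappa$, and $\theta \in M^2(\PP^1)$ its image under $M^2_0(\A^1) \simeq M^2_0(\PP^1) \to M^2(\PP^1)$.
Thus $\theta$ is the image of $\kappa$ under the Mayer--Vietoris boundary $\partial$ for the standard cover of $\PP^1$.

Let $x: U \to \A^1$ and $a$ be as in Proposition \ref{prop:sections}, and put $\alpha = x \circ a$.
The image of $a$ is open in $\{x = \alpha\}$.
Removing the rest of $\{x = \alpha\}$ from $U$, we get an open subscheme $U_a$ such that the étale map $U_a \to \PP^1$ is an isomorphism over $\{z = \alpha\}$.
Given any small sheaf $F$ on $\PP^1$ and $s \in F^0(U)$, define the \emph{residue} $\res_a(s)$ to be the image of $(x - \alpha)^*t \cdot s$ under
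\[ (F/\ell)^2_{x = \alpha}(U_a) \simeq (F/\ell)^2_{z = \alpha}(\PP^1) \to (F/\ell)^2(\PP^1), \]
where the isomorphism is excision.
The residue is natural in $F$, commutes with base change in $B$, and depends only on the restriction of $s$ to an open neighborhood of $a$.

\begin{lem} \label{lem:move}
Let $U, a, b, y$ be as in Proposition \ref{prop:sections}, with $B$ of finite type over $B_0$.
Then $y$ has an affine étale neighborhood over which $\res_a(s) = \res_b(s)$ for all $F$ and $s$.
\end{lem}
\begin{proof}
Write $j: U \to \PP^1$ for the composite of $x$ with the inclusion.
By naturality it suffices to treat the universal case, in which $F = j_!\one = \Sigma^\infty_+ U$ and $s$ is the tautological section.
Then $F/\ell$ is connective with $\pi_0 = j_!\Z/\ell$.
By (2) and \eqref{eq:top} with $d = 2$, it suffices to compare the images of the two residues in $H^2(\PP^1_y, j_!\Z/\ell)$.

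Both images lie in the summand $H^2(\PP^1_y, (j|_C)_!\Z/\ell)$, where $C \subset U_y$ is the component containing $a(y)$ and $b(y)$.
The counit sends the tautological section to $1$.
Since $t$ lifts the local cycle class of the origin, the counit therefore sends the two residues to the classes of the points $j(a(y))$ and $j(b(y))$ of $\PP^1_y$.
Now apply (3).
\end{proof}

The next lemma is the analogue of Cauchy's formula.

\begin{lem} \label{lem:cauchy}
Let $E \in \SH_\et^{\comp S^1}(B)$ and $s \in E^0(U)$, and take $F = E_{\PP^1}$.
Then $\res_a(s) = \theta \cdot a^*s$.
\end{lem}
\begin{proof}
Replacing $x$ by $x - \alpha$ changes the residue by a translation of $\PP^1$.
So by (0) we may assume that $\alpha = 0$.
Put
\[ W = \{(\lambda, z, u) \in \A^2 \times_B U_a \mid x(u) = \lambda z\}. \]
The projection $W \to \A^2$ is étale, and is an isomorphism over $\{z = 0\}$.
Consider the class
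\[ z^*t \cdot u^*s \in (E/\ell)^2_{z=0}(W) \simeq (E/\ell)^2_{z=0}(\A^2). \]
By $\A^1$-invariance, its restrictions to $\lambda = 1$ and $\lambda = 0$ agree in $(E/\ell)^2_0(\A^1)$.
The fiber of $W$ at $\lambda = 1$ is $U_a$, where the class is $x^*t \cdot s$.
The fiber at $\lambda = 0$ is $\A^1$, with $u$ constant equal to $a$, and there the class is $t \cdot a^*s$.
The images of these two classes in $(E/\ell)^2(\PP^1)$ are the two sides of the formula.
\end{proof}

\begin{lem} \label{lem:cancel}
Let $E \in \SH_\et^{\comp S^1}(B)$ and $\epsilon \in E^0(B)$.
If $\theta \cdot \epsilon = 0$ in $(E/\ell)^2(\PP^1)$, then $\epsilon$ is divisible by $\ell$.
\end{lem}
\begin{proof}
Put $\bar E = E/\ell$.
We must show that the image $\bar\epsilon \in \bar E^0(B)$ of $\epsilon$ vanishes.
By $\A^1$-invariance, the kernel of $\partial: \bar E^n(\Gm) \to \bar E^{n+1}(\PP^1)$ consists of the constant classes, i.e.\ those pulled back from $B$.
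Since $\partial(\kappa\epsilon) = \theta\epsilon = 0$, the class $\kappa\epsilon$ is constant, and so it is zero in $\bar E^1(\Gm, 1) \simeq \bar E^1(\Gm)/\bar E^1(B)$.
Pulling back along $q$ gives $\delta(\chi\epsilon) = 0$.
Hence $\chi\epsilon$ extends to a class $f \in \bar E^0(\Gm)$, with $f(1) = 0$ and $f(\zeta) = \bar\epsilon$.

The map $z \mapsto \omega^2 z$ commutes with $\partial$, and by (0) it acts trivially on $\bar E^1(\PP^1)$.
So $f(\omega^2 z) - f(z)$ is a constant $c \in \bar E^0(B)$.
Evaluating at $z = \omega^{2i}$ for $0 \le i < \ell^2$ and summing, we find
\[ \bar\epsilon = f(\zeta) - f(1) = \ell^2 c = 0. \qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sections}]
The claim is étale local on $B$, so we may assume that $B$ lies over $B_0$.
The data $(U, x, a, b)$ are then pulled back along a map $g: B \to B_1$, with $B_1$ affine and of finite type over $B_0$.
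The big sheaf $g_*E: X \mapsto E(X \times_{B_1} B)$ is $\A^1$-invariant, and the claim for $g_*E$ at the geometric point $g \circ y$ implies the claim for $E$ at $y$.
So we may assume that $B$ is of finite type over $B_0$.
By Lemmas \ref{lem:move} and \ref{lem:cauchy}, we have $\theta \cdot (a^*s - b^*s) = 0$ over an affine étale neighborhood of $y$.
Lemma \ref{lem:cancel} finishes the proof.
\end{proof}

\begin{rmk}
The ingredients have well-known antecedents.
The residue is a Pontryagin--Thom collapse, as used for the transfers in \cite{HY,AD}, and Lemma \ref{lem:move} replaces the argument with relative Picard groups and proper base change in \cite[\S4]{SV}.
The scheme $W$ is a form of the deformation to the normal bundle in \cite[\S3.2]{MV}.
The class $\kappa$ is a local, mod $\ell$ substitute for the map $\sigma$ of \cite[\S3]{Bac}, and Lemma \ref{lem:cancel} does the work of the section of $\sigma$ constructed in \cite[proof of Theorem 6.5]{Bac}.
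The triviality of $z \mapsto \omega^2 z$ is the relation $\langle \omega^2 \rangle = 1$ of \cite{Morel}.
\end{rmk}

\section{Rigidity} \label{sec:rigidity}
For torsion motives, rigidity is due to Suslin--Voevodsky, Ayoub and Cisinski--Déglise \cite{SV,Ayoub,CD}.
Bachmann extended it to spectra under finiteness hypotheses \cite[Theorem 6.6]{Bac}.
He did so by constructing an invertible twisting spectrum with the pro-étale topology, identifying it with $\Gm$, and adapting the six-functor argument of \cite{CD}.
The statement below is deduced from that theorem in \cite[Theorem 3.1]{BH}, using continuity and a result on symmetric objects.
We deduce it directly from \S\ref{sec:curves}.

\begin{thm} \label{thm:main}
For every scheme $S$ on which $\ell$ is invertible, both canonical functors
\[ \Sp(S_\et^\comp)_\ell^\comp \to \SH_\et^{\comp S^1}(S)_\ell^\comp \to \SH_\et^\comp(S)_\ell^\comp \]
are equivalences.
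\end{thm}

The proof needs two pieces of notation.

(a) The restriction $E \mapsto E_S$ from big to small sheaves has a symmetric monoidal left adjoint $e$.
For smooth $p: X \to S$ we have $(eF)_X = p^*F$, and the counit $e(E_S) \to E$ restricts on $X$ to the natural map $p^*E_S \to E_X$.
The first functor of the theorem is $F \mapsto (LeF)_\ell^\comp$, with right adjoint $E \mapsto E_S$.

(b) Call $A$ a \emph{test spectrum} if it is bounded above and each of its homotopy groups is killed by a power of $\ell$.
If a spectrum $K$ satisfies $\map(K, A) = 0$ for all test spectra $A$, then $K/\ell = 0$, as one sees by taking $A = \tau_{\le n}(K/\ell)$.
For a test spectrum $A$ and a geometric point $y$ of $S$, let $A^{(y)}$ be the big sheaf $X \mapsto \Gamma(X_y, A)$.
Each homotopy group of $\Gamma(X_y, A)$ involves only finitely many Postnikov layers of $A$.
So $A^{(y)}$ is $\ell$-complete, and it is $\A^1$-invariant by \S\ref{sec:curves}(1).
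Its restriction to the small site is the skyscraper $y_*A$, so that
\[ \map(eF, A^{(y)}) \simeq \map(F_y, A) \]
for every small sheaf $F$, where $F_y$ is the stalk.

\begin{lem} \label{lem:counit}
For $E \in \SH_\et^{\comp S^1}(S)$, the map $e(E_S) \to E$ is an equivalence modulo $\ell$.
\end{lem}
\begin{proof}
Replace $E$ by $E/\ell$, so that $\ell^2$ kills $E$.
We show that $p^*E_B \to E_U$ is an equivalence for every smooth morphism $p: U \to B$ of smooth $S$-schemes.
This property of $p$ is local on source and target, is stable under composition, and holds for étale maps.
Since a smooth morphism is locally étale over an affine space, we may assume that $U$ and $B$ are affine and that $U$ is étale over $\A^1_B$.
Let $u$ be a geometric point of $U$ and put $y = p(u)$.
After shifting $E$, it suffices to show that
\[ p^*: (\pi_0 E_B)_y \to (\pi_0 E_U)_u \]
is bijective.

We are free to replace $U$ and $B$ by affine étale neighborhoods of $u$ and $y$.
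After any such replacement, a further étale base change on $B$ provides a section $c: B \to U$ with $c(y)$ in the same component of $U_y$ as $u$.
Indeed, the components of the fiber over the separably closed residue field are smooth and geometrically connected, so they have rational points, and these lift by Hensel's lemma.
Injectivity follows from $c^*p^* = \id$.

For surjectivity, represent a germ at $u$ by $s \in E^0(U)$, and choose $c$ as above.
Apply Proposition \ref{prop:sections} over the base $U$, at the point $u$, to the curve $\mathrm{pr}_1: U \times_B U \to U$, the sections $(\id, \id)$ and $(\id, cp)$, and the class $\mathrm{pr}_2^*s$.
It shows that the germ of $s - p^*c^*s$ at $u$ is divisible by $\ell$.
So the cokernel of $p^*$ is $\ell$-divisible.
Being killed by $\ell^2$, it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For a big sheaf $K$ put $\rho K = (LK)_S$.
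By Lemma \ref{lem:counit} and (b), the maps $e\rho K \to LK \leftarrow K$ induce a natural equivalence
\begin{equation} \label{eq:stalk}
\map((\rho K)_y, A) \simeq \map(K, A^{(y)})
\end{equation}
for every test spectrum $A$ and geometric point $y$.

We begin with the first functor.
Applying $L$ to Lemma \ref{lem:counit} shows that the counit $Le(E_S) \to E$ is an equivalence modulo $\ell$.
Let $\eta: F \to \rho eF$ be the unit.
The composite of $e\eta$ with $e\rho eF \to LeF$ is the localization map $eF \to LeF$.
Hence $\map(e\eta, A^{(y)}) \simeq \map(\eta_y, A)$ is an equivalence for all $A$ and $y$.
By (b), $\eta$ is an equivalence modulo $\ell$ on all stalks, and thus an equivalence modulo $\ell$.
So the first functor is an equivalence.

Put $\mathcal C = \SH_\et^{\comp S^1}(S)_\ell^\comp$, and let $G \in \mathcal C$ be the image of $\Sigma^\infty(\Gm, 1)$.
The category $\SH_\et^\comp(S)_\ell^\comp$ is the limit of the tower $\cdots \to \mathcal C \to \mathcal C$ with transition functors $\imap(G, -)$, and the projection to the last term is right adjoint to the second functor of the theorem.
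It therefore remains to show that $G$ is invertible, i.e.\ that
\[ \ev: G \otimes \imap(G, \one) \to \one \]
is an equivalence.
The formation of $\ev$ commutes with étale restriction, so we may assume that $S$ lies over $B_0$.
By the first part of the proof, the completed stalks define exact, symmetric monoidal and jointly conservative functors $r_y: \mathcal C \to \Sp_\ell^\comp$.

By \eqref{eq:stalk}, $\map(r_yG, A)$ is the reduced cohomology of $\G_{m,y}$ with coefficients in $A$.
In particular it lies in $\Sp_{<0}$ if $A$ does.
Taking $A = \tau_{<0}(r_yG/\ell)$ shows that $r_yG/\ell$ is connective, and then so is $r_yG$ by completeness.
Taking $A = H\F_\ell$ and using \S\ref{sec:curves}(1) shows that $r_yG$ has the mod $\ell$ cohomology of $S^1$.
By the Hurewicz theorem, $r_yG \simeq (S^1)_\ell^\comp$.

Since $\ell\kappa = 0$, the map $\kappa: G \to \Sigma M$ extends to a map $\bar\kappa: G/\ell \to \Sigma M$.
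Each $r_y\bar\kappa$ is a self-map of $S^1/\ell$.
It is nonzero on $H^1(-; \F_\ell)$ by \eqref{eq:stalk}, because $\kappa$ lifts the Kummer class, and so it is an equivalence.
Hence $G/\ell \simeq \Sigma\one/\ell$ is dualizable in $\mathcal C$.
It follows that the comparison map $r_y\imap(G, \one) \to \map(r_yG, r_y\one)$ is an equivalence, since modulo $\ell$ it is a shift of the comparison map for $G/\ell$.
Thus $r_y(\ev)$ is the evaluation map of the invertible object $r_yG$.
So $r_y(\ev)$ is an equivalence for every $y$, and therefore $\ev$ is an equivalence.
\end{proof}

The proof also recovers the homotopy invariance of spectral étale cohomology, as in \cite[\S3]{BH}.

\begin{cor}
If $\ell$ is invertible on $S$, then pullback along $p: \A^1_S \to S$ is fully faithful on $\ell$-complete small sheaves.
\end{cor}
\begin{proof}
We factored $eF \to LeF$ as a composite of two equivalences modulo $\ell$.
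So $eF/\ell$ is $\A^1$-invariant, and hence $F \to p_*p^*F$ is an equivalence modulo $\ell$.
\end{proof}

\end{document}
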